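\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\EffX}{\overline{\mathrm{Eff}(X)}}
\newcommand{\MovX}{\overline{\mathrm{Mov}(X)}}
\newcommand{\CX}{\mathscr{C}_X}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Bir}{\mathrm{Bir}}
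\newcommand{\Mon}{\mathrm{Mon}^2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\operatorname{vol}}

\title[Extremal pseudo-effective rays on IHS manifolds]{The dimension of the set of extremal pseudo-effective rays on projective irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Denisi, which extends work of Kov\'acs on K3 surfaces, the pseudo-effective cone of a projective irreducible holomorphic symplectic manifold of Picard number $\rho\geq 3$ is circular, or is the closure of the cone spanned by the prime exceptional divisors. We determine how much of the circular cone survives in the second case. In any deformation class, the set of extremal rays has Hausdorff dimension $\delta=\rho-2-\Delta^{-1/2+o(1)}$, where $\Delta$ is the discriminant of the N\'eron--Severi lattice. For $\rho\geq 4$ we prove an asymptotic formula for $\rho-2-\delta$ in terms of $p$-adic densities, with a power saving in the error term. It follows that $\delta\leq\rho-2-\varepsilon$ for only finitely many N\'eron--Severi lattices. When positive, $\delta$ is also the growth exponent of the number of prime exceptional divisors of bounded degree.
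\end{abstract}
\maketitle

\section{Introduction}

A compact K\"ahler manifold is called irreducible holomorphic symplectic (IHS) if it is simply connected and its holomorphic $2$-forms are the multiples of a symplectic form. In dimension two these manifolds are the K3 surfaces. In every dimension the second cohomology carries the Beauville--Bogomolov--Fujiki form $q$, which we normalize to be a primitive integral bilinear form, writing $q(v)=q(v,v)$.

Let $X$ be a projective IHS manifold of Picard number $\rho$. The N\'eron--Severi lattice $N^1(X)$ has signature $(1,\rho-1)$, and we let $\CX\subset N^1(X)_{\R}$ be the component of $\{q>0\}$ containing the ample classes. A prime divisor $E$ is \emph{exceptional} if $q(E)<0$, and $\Neg(X)$ denotes the set of such divisors. Boucksom's divisorial Zariski decomposition \cite{Bou} gives
\begin{equation}\label{eq:eff}
\EffX=\overline{\CX}+\sum_{E\in\Neg(X)}\R^{\geq0}[E].
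\end{equation}
Kov\'acs \cite{Kov} found that, on a K3 surface with $\rho\geq3$, one of the two summands already generates the closed cone. Denisi extended this to all dimensions.

\begin{thm}[{\cite[Theorem 1.2]{Den}}]\label{thm:den}
If $\rho\geq3$, then $\EffX$ equals $\overline{\CX}$ when $\Neg(X)=\emptyset$, and equals the closure of $\sum_{E\in\Neg(X)}\R^{\geq0}[E]$ otherwise.
\end{thm}

The rays of $\partial\CX$ form a sphere of dimension $\rho-2$. Theorem \ref{thm:den} says that those which lie on the boundary of $\EffX$ either fill this sphere or are nowhere dense in it. In the second case they form, in general, a fractal. Amerik, Soldatenkov and Verbitsky \cite{ASV1} related fractals of this kind to limit sets and described the real analytic curves they contain. Their Hausdorff dimension has been studied for particular K3 surfaces by Baragar \cite{Bar1,Bar2}; see also Dolgachev \cite{Dol}. The fractal is countable when $\Bir(X)$ is finite or has zero entropy. These degenerate cases are controlled by the finiteness theorems of Nikulin and Vinberg for reflective lattices, see \cite{ASV2,DORV,DOORV}.

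We determine the size of this fractal for arbitrary $X$. Let $\delta(X)$ be the Hausdorff dimension of the set of extremal rays of $\EffX$, and let $\Delta$ be the absolute value of the determinant of $N^1(X)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a projective IHS manifold of Picard number $\rho\geq3$. If $\Neg(X)=\emptyset$, then $\EffX=\overline{\CX}$ and $\delta(X)=\rho-2$. Otherwise $\EffX$ is the closure of the cone spanned by $\Neg(X)$, and for every $\varepsilon>0$
\[
C^{-1}\Delta^{-1/2-\varepsilon}\;\leq\;\rho-2-\delta(X)\;\leq\;C\,\Delta^{-1/2+\varepsilon},
\]
where $C>0$ depends only on $\varepsilon$ and on the deformation class of $X$.
\end{thm}

For $\rho\geq4$ both cases are contained in one asymptotic formula. Write $\Lambda=H^2(X,\Z)$, and call a primitive vector of $\Lambda$ a \emph{root} if a parallel transport makes it proportional to the class of a prime exceptional divisor on a projective deformation of $X$. We show in Lemma \ref{lem:cong} that there are an integer $m$ and a finite set $\cT\subset\Z^{<0}\times\Lambda/m\Lambda$, depending only on the deformation class, such that $v$ is a root exactly when $(q(v),v\bmod m)\in\cT$. For $\tau=(k,a)\in\cT$ and a prime $p$, put
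\[
\sigma_p(\tau)=\lim_{j\to\infty}
\frac{\#\{v\in N^1(X)/p^j\;|\;q(v)\equiv k\bmod p^j,\ v\equiv a\bmod m\Lambda_p\}}{p^{j(\rho-1)}},
\]
where $\Lambda_p=\Lambda\otimes\Z_p$. Define the singular series
\[
\fS(X)=\sum_{\tau=(k,a)\in\cT}|k|^{\rho/2-1}\prod_p\sigma_p(\tau),
\]
and let $\omega_j$ be the volume of the unit ball of $\R^j$.

\begin{thm}\label{thm:asymp}
Let $X$ be a projective IHS manifold of Picard number $\rho\geq4$. Then $\fS(X)=0$ if and only if $\Neg(X)=\emptyset$, and
\[
\rho-2-\delta(X)=\frac{\omega_{\rho-2}}{2}\,\frac{\fS(X)}{\sqrt{\Delta}}\,\bigl(1+O(\Delta^{-\eta})\bigr).
\]
Here $\eta>0$ and the implied constant depend only on the deformation class.
\end{thm}

To our knowledge these estimates are new already for K3 surfaces. For instance, a K3 surface with $\rho=4$ whose discriminant is a large prime $p$ satisfies (Example \ref{ex:k3})
\[
2-\delta(X)\sim\frac{2\pi}{\sqrt p\;L(2,\chi_{-p})}.
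\]

\begin{rmk}\label{rmk:three}
For $\rho=3$ and $\Neg(X)\neq\emptyset$ we prove $1-\delta(X)\sim\mu/\pi$ as $\Delta\to\infty$, where $\mu$ is the density of Definition \ref{def:mu}, computed in Section \ref{sec:density}. In this case we obtain no power saving, and the lower bound in Theorem \ref{thm:main} is ineffective, because it uses Siegel's bound for $L(1,\chi)$.
\end{rmk}

The first consequence extends the finiteness results mentioned above, which concern manifolds with $\delta(X)=0$, to the whole range of dimensions bounded away from $\rho-2$.

\begin{cor}\label{cor:finite}
Fix a deformation class of IHS manifolds and $\varepsilon>0$.
\begin{enumerate}
\item The projective members with $\rho\geq3$ and $\delta(X)\leq\rho-2-\varepsilon$ have only finitely many N\'eron--Severi lattices, up to isometry.
\item If some projective member carries a prime exceptional divisor, then for each $3\leq\rho\leq b_2-2$ there is a projective member of Picard number $\rho$ with $\rho-2-\varepsilon<\delta(X)<\rho-2$.
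\end{enumerate}
\end{cor}

The second consequence counts the generators in Theorem \ref{thm:den}. For orbits of curves on surfaces, the link between counting and dimension appears in \cite{Bar1,Bar2,Dol}.

\begin{cor}\label{cor:count}
Let $X$ be a projective IHS manifold with $\rho\geq3$ and $\Neg(X)\neq\emptyset$. Suppose that $\delta(X)>0$, which excludes finitely many N\'eron--Severi lattices in each deformation class. For every ample class $A$ there is $c>0$ such that
\[
\#\{E\in\Neg(X)\;|\;q(E,A)\leq T\}\sim c\,T^{\delta(X)}\qquad(T\to\infty).
\]
\end{cor}

The proof of Theorem \ref{thm:den} in \cite{Den} rests on the density of monodromy orbits in the sphere, which gives no information on dimension. We use Sullivan's formula instead. It expresses $\delta(X)$ through the bottom $\lambda_0$ of the spectrum of a hyperbolic orbifold attached to the movable cone. When $\Delta$ is large, most points of a wall of this cone are far from all other walls. Together with the uniform spectral gap of congruence groups, this shows that $\lambda_0$ is asymptotic to an explicit multiple of the ratio of wall area to volume. The ratio is then computed with Tamagawa measures.

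Several of these ideas have precedents. Small eigenvalues are compared with the geometry of collars and convex cores in \cite{Bur,BC}. The uniform spectral gap is applied to reflection groups in \cite{ABSW}, and non-divergence is applied to closed orbits in \cite{EMV}. Our computation of densities follows the method of Siegel and Weil, as in \cite{BR}. Specially constructed subgroups of arithmetic groups whose limit sets have almost maximal dimension occur in \cite{Mag,KK}. The bare inequality $\delta(X)<\rho-2$ for $\Neg(X)\neq\emptyset$ could also be deduced from \cite{ASV1,Kik,Sul1}. Our contribution is the size of the difference.

\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{sec:prelim} states the results we quote and translates the problem into hyperbolic geometry.
\item Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:asymp} and their corollaries, given the value of the density of the walls.
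\item Section \ref{sec:density}, which is independent of Section \ref{sec:proof}, computes that density.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We fix a deformation class, and $X$ always denotes a projective member with $\rho\geq3$. In particular $b_2\geq5$. We put $N=N^1(X)$ and $d=\rho-1$. Constants implied by $O$, $\ll$ and $\asymp$ depend only on the deformation class and on any parameter shown as a subscript. The notation $u=\Delta^{o(1)}$ means that $\Delta^{-\varepsilon}\ll_\varepsilon u\ll_\varepsilon\Delta^{\varepsilon}$ for all $\varepsilon>0$.

\subsection{Cones and monodromy operators}
By parallel transport we identify the second cohomology of every member of the class with one lattice $\Lambda$. Let $\Mon\subset\mathrm O(\Lambda)$ be the monodromy group. The set of roots of $\Lambda$ is invariant under $\Mon$ and under $-1$. Let $\cR$ be the set of roots lying in $N$. Up to sign, these are the stably exceptional classes of \cite{Den}. The reflection in a non-isotropic vector $\alpha$ is denoted by $R_\alpha$.

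\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item Equality \eqref{eq:eff} holds, $\MovX$ is the $q$-dual of $\EffX$, and $q(E,E')\geq0$ for distinct prime divisors $E,E'$ \textup{(\cite{Bou}; see also \cite{Den})}.
\item The group $\Mon$ has finite index in $\mathrm O(\Lambda)$ \textup{(Sullivan, Verbitsky; see \cite[Theorem 1.2]{BL})} and contains the reflections in all roots \textup{(\cite{Mar2})}.
\item Every element of $\cR$ has a non-zero multiple which is effective \textup{(\cite{Mar2}, \cite[Section 6]{Mar1})}.
\item The image of $\Bir(X)$ has finite index in the stabilizer of $\MovX$ in $\mathrm O(N)$. It has a rational polyhedral fundamental domain on the convex hull of $\MovX\cap N_{\Q}$ \textup{(\cite[Section 6]{Mar1})}.
\end{enumerate}
\end{thm}

By (1) and (3), $\cR$ is empty if and only if $\Neg(X)$ is. By (2), the square of a root divides twice its divisibility, hence divides $2\det\Lambda$. So the squares of the roots are bounded.

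\subsection{Some lattice theory}
Let $U$ be a non-degenerate indefinite rational quadratic space of dimension at least $3$. We use the following classical facts \cite{OM,PR,Weil}.
\begin{enumerate}
\item[(S1)] The group $\Spin(U)$ has Tamagawa number $1$, and its rational points are dense in its finite adelic points (strong approximation).
\item[(S2)] Let $v\in U$ be non-isotropic, with $v^\perp$ indefinite of dimension at least $3$. Then $\Spin(U)(F)$ is transitive on the vectors of $U_F$ of square $q(v)$, for $F=\Q$, $\Q_p$, $\R$. Over $\Z_p$ the same holds for any unimodular lattice of rank at least $3$, if $p\nmid 2q(v)$.
\item[(S3)] If $\dim U\geq5$ and $U_{\R}$ has Witt index at least $2$, every arithmetic subgroup of $\Spin(U)(\Q)$ contains a congruence subgroup \cite{Kne,Rag,PrR}.
\end{enumerate}
Statement (S2) is Witt's theorem, with the spinor norm corrected by an isometry of $v^\perp$.

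\begin{lem}\label{lem:cong}
There is an integer $m\geq2$ with the following property. If $\alpha$ is a root, $v\in\Lambda$, $q(v)=q(\alpha)$ and $v\equiv\alpha\bmod m\Lambda$, then $v$ is a root.
\end{lem}

\begin{proof}
Let $G=\Spin(\Lambda_{\Q})$. By (S3) there is a compact open subgroup $K=\prod K_p$ of $G(\A_f)$ such that $G(\Q)\cap K$ acts through $\Mon$. Let $k$ be one of the finitely many squares of roots. The $K_p$-orbits cut the compact set $\{v\in\Lambda_p\;|\;q(v)=k\}$ into open subsets, and by (S2) there is a single orbit for almost all $p$. Hence, for a suitable $m$, the hypotheses imply $v=g\alpha$ with $g\in K$.

By (S2) we also have $v=\gamma\alpha$ with $\gamma\in G(\Q)$. Strong approximation for the stabilizer $G_\alpha=\Spin(\alpha^\perp)$ gives $\gamma^{-1}g=hg'$, with $h\in G_\alpha(\Q)$ and $g'\in K\cap G_\alpha(\A_f)$. The element $\gamma h=gg'^{-1}$ lies in $G(\Q)\cap K$ and sends $\alpha$ to $v$.
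\end{proof}

We fix such an $m$. The set $\cT$ of the introduction consists of the pairs $(q(\alpha),\alpha\bmod m)$, with $\alpha$ a root.

\subsection{Some hyperbolic geometry}
The set $\HH=\{x\in\CX\;|\;q(x)=1\}$ is a hyperbolic space of dimension $d$. For $\alpha\in\cR$ we call $H_\alpha=\HH\cap\alpha^\perp$ a \emph{wall}. Each $x\in\HH$ has \emph{Fermi coordinates} $(y,t)\in H_\alpha\times\R$, defined by
\[
x=\cosh t\cdot y-\sinh t\cdot\alpha/\sqrt{|q(\alpha)|}.
\]
Thus $y$ is the foot of the perpendicular from $x$, and $t$ is the signed distance, with $q(x,\alpha)=\sqrt{|q(\alpha)|}\sinh t$. The volume element is $\cosh^{d-1}t\,dt\,dy$. We set
\[
V_r=\int_0^r\cosh^{d-1}t\,dt,\qquad I_r=\int_{-r}^r\frac{dt}{\cosh^{d-1}t},\qquad I=I_\infty.
\]
The substitution $\sin\vartheta=1/\cosh t$ gives
\begin{equation}\label{eq:I}
I=\int_0^\pi\sin^{d-2}\vartheta\,d\vartheta=\frac{\vol(S^{d-1})}{(d-1)\,\omega_{d-1}}.
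\end{equation}

The walls form a locally finite family, since the roots have bounded squares. By Theorem \ref{thm:known}, $P=\HH\cap\MovX$ is a closed chamber of this family, and the group $W=\langle R_\alpha\;|\;\alpha\in\cR\rangle$ preserves $\cR$. As for any discrete reflection group, $W$ is simply transitive on the chambers and $P$ is a fundamental domain.

Let $\Gamma$ be the group of isometries of $N$ preserving $\CX$ and $\cR$, and let $\Gamma_P$ be the stabilizer of $P$. Then $\Gamma=W\rtimes\Gamma_P$ and $\Gamma_P\backslash P=\Gamma\backslash\HH$. By Lemma \ref{lem:cong}, $\Gamma$ contains the principal congruence subgroup of level $m$. In particular it has finite covolume. A compact set meets only finitely many chambers, which gives the following observation.
\begin{enumerate}
\item[($*$)] For a subgroup $\Gamma'\subset\Gamma$, a subset of $P$ which is relatively compact modulo $\Gamma'$ is relatively compact modulo $\Gamma'\cap\Gamma_P$.
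\end{enumerate}

\emph{Volumes, areas and integrals of $\Gamma_P$-invariant objects will be taken modulo $\Gamma_P$ and divided by $\vol(\Gamma\backslash\HH)$.} We write $|S|$ for the resulting volume of a subset of $\HH$, or area of a subset of $\partial P$. Thus $|P|=1$.

For a $\Gamma_P$-invariant Lipschitz function $f$ on $\HH$, put $\cE(f)=\int_{\HH}|\nabla f|^2$. Let
\[
\lambda_0=\inf_f\ \cE(f)\Big/\int_{\HH}f^2,
\]
where $f\neq0$ has compact support modulo $\Gamma_P$. By completeness, one may equally allow all such $f$ with $f$ and $\nabla f$ square integrable.

Congruence groups of quadratic forms have spectral gap at least $3/16$. This is due to Selberg and Jacquet--Langlands for $d=2$, and is contained in \cite[Corollary 1.3]{BS} for $d\geq3$; see \cite[Section 5]{ABSW}. Applying it to the $W$-invariant extension of $f|_P$, we get
\begin{equation}\label{eq:gap}
\int_P(f-\bar f)^2\leq6\,\cE(f),\qquad\text{where }\bar f=\int_Pf.
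\end{equation}

Let $\cL$ be the boundary at infinity of $P$, that is, the set of isotropic rays of $\MovX$. It contains the limit set $\cL_0$ of $\Gamma_P$. Versions of item (2) below can be found in \cite{ASV1,Kik}.

\begin{lem}\label{lem:dict}\leavevmode
\begin{enumerate}
\item The set of extremal rays of $\EffX$ differs from $\cL$ by a countable set.
\item The set $\cL\setminus\cL_0$ is countable. If $\delta(X)>0$, then $\Gamma_P$ is non-elementary and geometrically finite, with critical exponent $\delta(X)$.
\item We have $\lambda_0=\delta(X)(d-1-\delta(X))$ if $\delta(X)\geq(d-1)/2$, and $\lambda_0=(d-1)^2/4$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:eff}, an extremal ray is spanned by a prime exceptional divisor or by some $\xi\in\overline{\CX}$. In the second case $\xi$ is orthogonal to a non-zero element of $\MovX\subset\overline{\CX}$. Two orthogonal non-zero vectors of $\overline{\CX}$ are isotropic and proportional, so $\xi\in\cL$.

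Conversely, let $\xi$ span an irrational ray of $\cL$, and write $\xi$ as a sum of two pseudo-effective classes. Decompose both by \eqref{eq:eff}. All the terms are orthogonal to $\xi$, so those in $\overline{\CX}$ are multiples of $\xi$. If exceptional divisors occurred, $\xi$ would lie in their span and would generate its radical, which is rational. So none occurs, and the ray is extremal.

(2) The cusps of $\Gamma$ are the rational isotropic rays. If $\xi\in\cL$ is irrational, a geodesic ray in $P$ towards $\xi$ returns at arbitrarily large times to a compact subset of $\Gamma\backslash\HH$. By ($*$), $\xi$ is a conical limit point of $\Gamma_P$. This proves the first claim, and shows that $\delta(X)$ is the dimension of $\cL_0$.

If $\ell\in\cL_0$ is rational, a horosphere $S$ centred at $\ell$ is compact modulo $\Gamma_\ell$. By ($*$), $S\cap P$ is compact modulo $\Gamma_\ell\cap\Gamma_P$. The geodesics from $\ell$ to the other points of $\cL_0$ lie in $P$, so $\cL_0\setminus\{\ell\}$ is compact modulo the same group. Hence, when $\Gamma_P$ is non-elementary, every limit point is conical or bounded parabolic, which is geometric finiteness. The critical exponent then equals the dimension of $\cL_0$ and is positive \cite{Sul1,BJ}. When $\Gamma_P$ is elementary, $\delta(X)=0$ and the critical exponent is at most $(d-1)/2$.

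(3) With the critical exponent in place of $\delta(X)$, this is \cite[Theorem 2.17]{Sul2}. Torsion is harmless, as neither $\lambda_0$ nor the critical exponent changes on passing to a subgroup of finite index.
\end{proof}

\subsection{The density of the walls}
For $\alpha\in\cR$, let $L_\alpha=N\cap\alpha^\perp$ and $D_\alpha=|\det L_\alpha|$. The index of $\Z\alpha\oplus L_\alpha$ in $N$ divides $q(\alpha)$, so $D_\alpha\asymp\Delta$.

We say that $\alpha$ is \emph{split} if $\rho=3$ and $L_\alpha$ is isotropic. If $\alpha$ is not split, $\Gamma_\alpha\backslash H_\alpha$ has finite area, and we put $H_\alpha^\circ=H_\alpha$. If $\alpha$ is split, $\Gamma_\alpha$ is finite. In that case let $\ell,\ell'\in L_\alpha\cap\overline{\CX}$ be the two primitive isotropic vectors, and put
\[
H_\alpha^\circ=\{y\in H_\alpha\;|\;m\,q(y,\ell)\geq1,\ m\,q(y,\ell')\geq1\}.
\]
Choose a basis $\ell,v$ of $L_\alpha$ with $q(\ell,v)=\sqrt{D_\alpha}$. The isotropic vector $2\sqrt{D_\alpha}\,v-q(v)\ell$ is a multiple of $\ell'$, so $\sqrt{D_\alpha}\leq q(\ell,\ell')\leq2D_\alpha$. On $H_\alpha$ we have $2q(y,\ell)q(y,\ell')=q(\ell,\ell')$, and $\log q(y,\ell)$ is an arc length parameter. Therefore
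\begin{equation}\label{eq:length}
\operatorname{length}(H_\alpha^\circ)=\log\bigl(m^2q(\ell,\ell')/2\bigr)\asymp\log(2\Delta)\qquad(\alpha\text{ split}).
\end{equation}

\begin{defn}\label{def:mu}
The \emph{density of the walls} of $X$ is
\[
\mu=\frac1{\vol(\Gamma\backslash\HH)}\sum_{\alpha\in\Gamma\backslash\cR}\operatorname{area}(\Gamma_\alpha\backslash H_\alpha^\circ).
\]
\end{defn}

The sum is finite, because an arithmetic group has finitely many orbits on lattice vectors of given non-zero square. If $y\in H_\alpha$ lies on no other wall, exactly one chamber through $y$ satisfies $q(\cdot,\alpha)\geq0$. Moving this chamber to $P$ identifies $\bigsqcup_{\alpha\in\Gamma\backslash\cR}\Gamma_\alpha\backslash H_\alpha$ with $\Gamma_P\backslash\partial P$, up to sets of area zero. We write $\partial^\circ P$ for the part of $\partial P$ corresponding to the sets $H_\alpha^\circ$, so that $\mu=|\partial^\circ P|$.

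The next statement is proved in Section \ref{sec:density}.

\begin{prop}\label{prop:mu}
If $\rho\geq4$, then $\mu=\frac12\vol(S^{d-1})\,\fS(X)\,\Delta^{-1/2}$. If $\rho\geq3$ and $\cR\neq\emptyset$, then $\mu=\Delta^{-1/2+o(1)}$.
\end{prop}

\section{Proof of the main theorems and consequences}\label{sec:proof}

Until the proof of the theorems we assume $\cR\neq\emptyset$. Let $s(x)$ be the distance from $x\in\HH$ to the second nearest wall. This function is $\Gamma$-invariant and $1$-Lipschitz. Put
\[
\kappa(r)=\mu^{-1}\bigl|\{y\in\partial^\circ P\;|\;s(y)\leq r\}\bigr|.
\]
We first show that walls are rarely close to each other.

\begin{lem}\label{lem:isolated}
If $\rho\geq4$, then $\kappa(r)\ll(e^r\Delta^{-1/(2d)})^\theta$, where $\theta>0$ depends only on $d$. If $\rho=3$, then $\kappa(r)\ll_r1/\log(2\Delta)$.
\end{lem}

\begin{proof}
It suffices to fix $\alpha\in\cR$ and to bound the proportion of $\Gamma_\alpha\backslash H_\alpha^\circ$ on which $s\leq r$. Write $L=L_\alpha$ and $D=D_\alpha$. For $y\in H_\alpha$, the formula
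\[
\|v\|_y^2=2q(v,y)^2-q(v)
\]
defines a Euclidean norm on $N_{\R}$. For this norm $\alpha$ is orthogonal to $L$, and $L$ has covolume $\sqrt D$. If another wall $H_{\alpha'}$ is at distance $t\leq r$ from $y$, then $\|\alpha'\|_y^2=|q(\alpha')|\cosh2t$. So $w=q(\alpha)\alpha'-q(\alpha,\alpha')\alpha$ satisfies
\begin{equation}\label{eq:short}
0\neq w\in L,\qquad\|w\|_y\ll e^r.
\end{equation}

\underline{Suppose that $\rho\geq4$.} We use quantitative non-divergence \cite[Theorem 5.2 and the proof of Theorem 5.3]{KM}, in the following form. Let $(u_t)$ be a unipotent one-parameter subgroup of $\mathrm{SL}_d(\R)$ and $M\subset\R^d$ a lattice. Assume that $\sup_{0\leq t\leq T}\operatorname{covol}(u_tM')\geq1$ for all non-zero primitive sublattices $M'\subset M$. Then the set of $t\in[0,T]$ for which $u_tM$ has a non-zero vector shorter than $\varepsilon$ has measure at most $C\varepsilon^\theta T$, where $C,\theta>0$ depend only on $d$.

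The group $G_1=\mathrm{SO}(L_{\R})^0\cong\mathrm{SO}(1,d-1)^0$ is simple, non-compact and irreducible on $L_{\R}$, and $\Gamma_1=\Gamma_\alpha\cap G_1$ is a lattice in it. Fix $y_0\in H_\alpha$, give $L_{\R}$ the norm $\|\cdot\|_{y_0}$, and choose a non-trivial unipotent subgroup $(u_t)\subset G_1$. For $h\in G_1$, the lattice $M_h=D^{-1/(2d)}hL$ has covolume $1$.

The conjugates of $(u_t)$ generate $G_1$. So, for a proper non-zero subspace $U\subset L_{\R}$, the $h$ for which $hU$ is $(u_t)$-invariant form a proper analytic subset of $G_1$. Hence for almost all $h$, the square of $\operatorname{covol}(u_tM')$ is a non-constant polynomial in $t$, for every proper non-zero primitive $M'\subset M_h$. Only finitely many $M'$ have covolume less than $1$ at $t=0$, so the assumption above holds for all large $T$.

By Moore's theorem $(u_t)$ is ergodic on $G_1/\Gamma_1$. Birkhoff's theorem now shows that the $h\in G_1/\Gamma_1$ for which $M_h$ has a non-zero vector shorter than $\varepsilon$ have probability at most $C\varepsilon^\theta$. Since $\|hw\|_{y_0}=\|w\|_{h^{-1}y_0}$, the claim follows from \eqref{eq:short}.

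\underline{Suppose that $\rho=3$.} We may assume that $\Delta$ is large in terms of $r$. For primitive $w\in L$, taken up to sign, put $J_w(c)=\{y\in H_\alpha\;|\;\|w\|_y^2<c\}$. Independent vectors of $L$ satisfy $\|w\|_y\|w'\|_y\geq\sqrt D$, so the intervals $J_w(\sqrt D)$ are pairwise disjoint. By \eqref{eq:short}, the points with $s\leq r$ lie in $\bigcup_wJ_w(c)$ for some $c\ll_r1$.

If $q(w)\neq0$, then $\|w\|_y^2=|q(w)|\cosh2u$ for a suitable arc length parameter $u$. When $J_w(c)$ is non-empty, it therefore has length $O_r(1)$, while $J_w(\sqrt D)$ has length at least $\log(\sqrt D/c)$. This settles the non-split case.

In the split case, $J_\ell(\sqrt D)\cup J_{\ell'}(\sqrt D)$ contains $H_\alpha\setminus H_\alpha^\circ$. The other intervals $J_w(\sqrt D)$ thus lie in $H_\alpha^\circ$, and the same comparison applies to them. Finally, $J_\ell(c)$ and $J_{\ell'}(c)$ meet $H_\alpha^\circ$ in length $O_r(1)$, and we conclude by \eqref{eq:length}.
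\end{proof}

Next we bound $\lambda_0$ from both sides. Fermi coordinates along a face of $P$ are always chosen with $t\geq0$ on $P$.

\begin{prop}\label{prop:lower}
Let $r>0$ and $F_r=\{y\in\partial P\;|\;s(y)>2r\}$. If $|F_r|>0$, then $\lambda_0>0$ and
\[
\frac1{\lambda_0}\leq\frac{\bigl(\sqrt I+\sqrt{6/V_r}\bigr)^2}{|F_r|}+10.
\]
\end{prop}

\begin{proof}
Let $f$ be Lipschitz and $\Gamma_P$-invariant, with compact support modulo $\Gamma_P$.

We first treat the exterior of $P$. Let $h$ be the distance from $P$. Since $P$ is convex, the vector field $Z=\tanh(h)\nabla h$, extended by zero on $P$, is locally Lipschitz. At a point outside $P$, the function $h$ is touched from below by the distance from a supporting hyperplane. Hence $\operatorname{div}\nabla h\geq(d-1)\tanh h$, and
\[
\operatorname{div}Z\geq\cosh^{-2}h+(d-1)\tanh^2h\geq1
\]
almost everywhere outside $P$. Integration by parts gives $\int_{\HH\setminus P}f^2\leq2\int_{\HH\setminus P}|f||\nabla f|$, so
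\begin{equation}\label{eq:hardy}
\int_{\HH\setminus P}f^2\leq4\,\cE(f).
\end{equation}

Now we bound the mean $\bar f$. If $y\in F_r$ and $t\leq r$, then $y$ is the unique point of $\partial P$ nearest to $(y,t)$. So Fermi coordinates embed $F_r\times(-\infty,r]$ equivariantly in $\HH$. The collar $S=F_r\times[0,r]$ lies in $P$ and has volume $V_r|F_r|$. For fixed $y$, the function $f(y,t)$ vanishes for all sufficiently negative $t$. By the Cauchy--Schwarz inequality,
\[
f(y,t_0)^2\leq I\int_{-\infty}^r|\partial_tf(y,t)|^2\cosh^{d-1}t\,dt\qquad(t_0\leq r).
\]
Integrating over $S$, we get $\int_Sf^2\leq IV_r\,\cE(f)$. The triangle inequality in $L^2(S)$ and \eqref{eq:gap} then give
\[
|\bar f|\sqrt{V_r|F_r|}\leq\sqrt{IV_r\,\cE(f)}+\sqrt{6\,\cE(f)}.
\]
By \eqref{eq:gap} and \eqref{eq:hardy} we have $\int_{\HH}f^2\leq\bar f^2+10\,\cE(f)$, and the proposition follows.
\end{proof}

\begin{prop}\label{prop:upper}
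Let $r\geq1$ and $B_r=\{x\in P\;|\;s(x)\leq r+1\}$. Then
\[
\lambda_0\,(1-\mu V_r-|B_r|)\leq\Bigl(\sqrt{\mu/I_r}+\sqrt{2|B_r|}\Bigr)^2.
\]
Moreover $|B_r|\leq\mu V_{r+1}\kappa(2r+2)$ if $\rho\geq4$. For $\rho=3$ the same bound holds with an additional term $O(\mu/\log(2\Delta))$.
\end{prop}

\begin{proof}
Let $t(x)$ be the signed distance from $\partial P$, positive inside $P$. Let $\psi\colon\R\to[0,1]$ be the continuous function which is $0$ on $(-\infty,-r]$, is $1$ on $[r,\infty)$, and has derivative $I_r^{-1}\cosh^{1-d}t$ in between. We use the test function
\[
f=\zeta\cdot\psi(t),\qquad\zeta=\min\{1,\max\{0,s-r\}\}.
\]

Consider a point $x$ of $U=\{s>r,\ |t|<r\}$. Exactly one wall $H_\alpha$ is within distance $r$ of $x$. So the nearest point $y$ of $\partial P$ is the foot of the perpendicular to $H_\alpha$, and $(y,t(x))$ are the Fermi coordinates of $x$.

We claim that $y\in H_\alpha^\circ$. Otherwise $\alpha$ is split and, say, $u=m\,q(y,\ell)<1$. The vectors $\alpha\pm m\ell$ are roots by Lemma \ref{lem:cong}, and
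\[
q(x,\alpha\pm m\ell)/\sqrt{|q(\alpha)|}=\sinh t\pm u\cosh t/\sqrt{|q(\alpha)|}.
\]
For one choice of sign, the absolute value of this number is at most $\max\{\sinh|t|,1\}\leq\sinh r$. This contradicts $s(x)>r$ and proves the claim. It follows that
\[
\int_{\HH}\zeta^2\psi'(t)^2\leq\mu\int_{-r}^r\psi'(t)^2\cosh^{d-1}t\,dt=\mu/I_r.
\]

The other term $\psi(t)\nabla\zeta$ of $\nabla f$ has norm at most $1$, and vanishes almost everywhere outside $\{r<s<r+1,\ t>-r\}$. The part of this set inside $P$ lies in $B_r$. The part outside $P$ lies in $U$, and reflection in the nearest wall maps it into $B_r$, injectively, equivariantly and preserving volume. Hence $\int_{\HH}\psi(t)^2|\nabla\zeta|^2\leq2|B_r|$.

The function $f$ vanishes outside $P\cup U$, which has finite volume. It equals $1$ on $P\setminus(U\cup B_r)$, and $|U\cap P|\leq\mu V_r$. This proves the first inequality.

Let now $x\in B_r$, and take Fermi coordinates $(y,t)$ with respect to a nearest wall $H_\alpha$. Then $y\in\partial P$, $0\leq t\leq r+1$ and $s(y)\leq2r+2$. The points with $y\in H_\alpha^\circ$ contribute at most $\mu V_{r+1}\kappa(2r+2)$ to $|B_r|$.

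For the remaining points $\alpha$ is split and, say, $u=m\,q(y,\ell)<1$. The root $m\ell-\alpha$ pairs positively with $y\in P$, hence non-negatively with $x$. This gives $\tanh t\leq u$. The region $\{0\leq\tanh t\leq u<1\}$ has hyperbolic area $\int_0^1(1-u^2)^{-1/2}du=\pi/2$. There are two such regions for each split root, and comparison with \eqref{eq:length} gives the additional term.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:asymp}]
We have $\mu=0$ exactly when $\Neg(X)=\emptyset$. So the assertion on the vanishing of $\fS(X)$ follows from Proposition \ref{prop:mu}.

\underline{Suppose that $\Neg(X)=\emptyset$.} Then $\EffX=\overline{\CX}$ by \eqref{eq:eff}, and $\delta(X)=\rho-2$. Both sides of the formula of Theorem \ref{thm:asymp} vanish.

\underline{Suppose that $\Neg(X)\neq\emptyset$.} For small $r$ we have $|F_r|>0$. Hence $\lambda_0>0$, and $\delta(X)<d-1$ by Lemma \ref{lem:dict}. In particular $\cL$ has empty interior in the sphere at infinity.

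Consider the convex cone $Q=\{v\;|\;q(v,E)\geq0\text{ for all }E\in\Neg(X)\}$. It satisfies $Q\cap\overline{\CX}=\MovX$. If $Q$ were not contained in $\overline{\CX}$, its interior would meet $\partial\CX$, and $\cL$ would have an interior point. Thus $Q=\MovX$. By duality, $\EffX$ is the closure of the cone spanned by $\Neg(X)$.

It remains to prove the estimates. The numbers $\delta(X)$ and $\mu$ depend only on the pair $(N,\cR)$. For bounded $\Delta$ there are finitely many such pairs up to isometry, by Lemma \ref{lem:cong}. For each of them $\mu$ and $d-1-\delta(X)$ are positive. So we may assume that $\Delta$ is large. Recall that $\mu=\Delta^{-1/2+o(1)}$, and note that $|F_r|\geq\mu(1-\kappa(2r))$.

If $\rho\geq4$, take $r=c\log\Delta$ with $c>0$ small and fixed. By Lemma \ref{lem:isolated}, each of the numbers
\[
V_r^{-1},\qquad I-I_r,\qquad\mu V_r,\qquad V_{r+1}\kappa(2r+2)
\]
is bounded by a negative power of $\Delta$. Propositions \ref{prop:lower} and \ref{prop:upper} give $\lambda_0=(\mu/I)(1+O(\Delta^{-\eta}))$ for some $\eta>0$.

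If $\rho=3$, we first let $\Delta\to\infty$ with $r$ fixed. The same results give
\[
\bigl(\sqrt I+\sqrt{6/V_r}\bigr)^{-2}\leq\liminf\lambda_0/\mu\leq\limsup\lambda_0/\mu\leq I_r^{-1}.
\]
Letting $r\to\infty$, we obtain $\lambda_0\sim\mu/I$.

In both cases $\lambda_0\to0$. Lemma \ref{lem:dict} then yields
\[
\rho-2-\delta(X)=\frac{\lambda_0}{d-1}\bigl(1+O(\lambda_0)\bigr)\sim\frac{\mu}{(d-1)I},
\]
with a power saving if $\rho\geq4$. Both theorems follow from Proposition \ref{prop:mu} and \eqref{eq:I}. For $\rho=3$ we have $I=\pi$, which gives the formula of Remark \ref{rmk:three}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
In (1), Theorem \ref{thm:main} bounds $\Delta$, and there are finitely many lattices of bounded rank and discriminant.

For (2), choose a primitive sublattice $N_0\subset\Lambda$ of signature $(1,\rho-2)$ containing a root. Its orthogonal complement is indefinite, so it contains primitive vectors $v$ of arbitrarily large negative square. The saturation of $N_0\oplus\Z v$ has signature $(1,\rho-1)$ and discriminant at least $|q(v)/\det N_0|$. By the surjectivity of the period map and the projectivity criterion \cite{Huy}, it is the N\'eron--Severi lattice of a projective member $X$ of the class. Since $\cR\neq\emptyset$, Theorem \ref{thm:main} gives the claim.
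\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $\Gamma'$ be the image of $\Bir(X)$, a subgroup of finite index of $\Gamma_P$. It has finitely many orbits on $\Neg(X)$, because each hyperplane $E^\perp$ contains a facet of a translate of the fundamental domain in Theorem \ref{thm:known}(4). By Lemma \ref{lem:dict}, $\Gamma'$ is non-elementary and geometrically finite. Its Bowen--Margulis measure is therefore finite and mixing \cite{Sul1,Bab}.

We can thus use \cite[Theorem 1]{PP}, which also holds for orbifolds (compare \cite{OS}). It states that if two properly immersed closed convex subsets of $\Gamma'\backslash\HH$ have finite non-zero skinning measures, then the number of their common perpendiculars of length at most $t$ is asymptotic to a positive multiple of $e^{\delta(X)t}$. We apply it to the point $A/\sqrt{q(A)}$ and to the half-space $\{q(\cdot,E)\leq0\}$. Their distance $t$ satisfies $\sinh t=q(E,A)/\sqrt{|q(E)|q(A)}$.

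The skinning measure of a point is finite and non-zero. That of the half-space is locally finite, and is supported over the feet $y$ of the perpendiculars from the points $\xi\in\cL_0\setminus E^\perp$. It is non-zero if there is such a point. We check that its support is compact modulo the stabilizer of $E$. Let $\alpha$ be the root in $\R^{>0}[E]$ and let $k=q(\alpha)$. Then
\[
y=\frac{\xi+b\alpha}{b\sqrt{|k|}},\qquad b=\frac{q(\xi,\alpha)}{|k|}>0,
\]
and $y\in P$ by Theorem \ref{thm:known}(1). If $\ell\in L_\alpha\cap\overline{\CX}$ is non-zero and isotropic, the root $m\ell-\alpha$ pairs positively with $y$, hence non-negatively with $\xi$. It follows that $q(y,\ell)\geq1/m$. The points of $H_\alpha$ satisfying these inequalities for all such $\ell$ form a compact set modulo $\Gamma_\alpha$, and ($*$) gives the required compactness.

So each orbit with $\cL_0\not\subset E^\perp$ contributes $(c_E+o(1))T^{\delta(X)}$, with $c_E>0$. There is at least one such orbit, because $\Neg(X)$ spans $N_{\R}$. The other orbits lie in the negative definite space $\cL_0^\perp$, and are finite.
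\end{proof}

\section{Computing the density of the walls}\label{sec:density}

In this section we prove Proposition \ref{prop:mu}. Let $G=\Spin(N_{\Q})$ and $N_p=N\otimes\Z_p$. Let $K_p\subset G(\Q_p)$ be the subgroup preserving $N_p$ and acting trivially on $N_p/mN_p$.

Fix $\tau=(k,a)\in\cT$, and let $Y$ be the affine quadric $q=k$. The set
\[
\Omega_p=\{v\in N_p\;|\;q(v)=k,\ v\equiv a\bmod m\Lambda_p\}
\]
is $K_p$-invariant. By Lemma \ref{lem:cong}, $\cR$ is the disjoint union of the sets $\cR_\tau=Y(\Q)\cap\prod_p\Omega_p$. A basis of $N$ gives a volume form $dx$. The invariant form $dx/dq$ on $Y$ defines measures $\nu_p$ on $Y(\Q_p)$ and $\nu_\infty$ on $Y(\R)$, and $\sigma_p(\tau)=\nu_p(\Omega_p)$.

If $\rho=3$, let $\chi$ be the primitive Dirichlet character of $\Q(\sqrt{|k|\Delta})$. A root of square $k$ is split exactly when $\chi$ is trivial.

\begin{lem}\label{lem:local}\leavevmode
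\begin{enumerate}
\item If $p\nmid2km\Delta$, then $\Omega_p$ is one $K_p$-orbit. Moreover $|\sigma_p(\tau)-1|\leq p^{-2}$ if $\rho\geq4$, and $\sigma_p(\tau)=1+\chi(p)/p$ if $\rho=3$.
\item For every $p$ and every $\alpha\in\Omega_p$ we have $1\ll\nu_p(K_p\alpha)\leq\sigma_p(\tau)\ll1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\nmid2km$, then $\Omega_p=Y(\Z_p)$ and $Y$ is smooth modulo $p$. So $\sigma_p(\tau)=p^{1-\rho}\#Y(\mathbf F_p)$. Item (1) follows from (S2) and the usual count of points on a quadric over $\mathbf F_p$.

For (2), consider the map
\begin{equation}\label{eq:cone}
\Z_p^\times\times Y(\Z_p)\to N_p,\qquad(t,v)\mapsto tv.
\end{equation}
It is two-to-one onto its image, and it pulls $|dx|_p$ back to $|2k|_p\,dt\,d\nu_p$. Hence $(1-1/p)|2k|_p\,\sigma_p(\tau)\leq2$, which is the upper bound.

Suppose that $p\nmid2km$. The point count gives $\sigma_p(\tau)=2$ if $q$ has rank one modulo $p$, and $\sigma_p(\tau)\geq1-1/p$ if the rank is larger. For $v\in\Omega_p$ we have $q(\alpha-v)+q(\alpha+v)=4k$, so one of the two summands is a unit. Accordingly $R_{\alpha-v}$ or $R_{\alpha+v}R_\alpha$ is an isometry of $N_p$ sending $\alpha$ to $v$. Thus $\mathrm O(N_p)$ is transitive on $\Omega_p$. The image of $K_p$ is the kernel of the determinant and the spinor norm on $\mathrm O(N_p)$, so it has index at most $8$. Hence $\nu_p(K_p\alpha)\geq\sigma_p(\tau)/8\geq1/12$.

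There remain the boundedly many primes dividing $2km$. Let $v\in Y(\Z_p)$ be congruent to $\alpha$ modulo $p^jN_p$, and put $u=(\alpha+v)/2$. If $j$ is large in terms of $k$ and $m$ only, then $q(u)/k$ is a non-zero square, and $R_uR_\alpha-1=(R_u-R_\alpha)R_\alpha$ maps $N_p$ into $mN_p$. So $R_uR_\alpha$ comes from $K_p$, and it sends $\alpha$ to $v$. For some $j'$, again depending only on $k$ and $m$, each vector of $\alpha+p^{j'}N_p$ is a unit multiple of such a $v$. Using \eqref{eq:cone} once more, we get $\nu_p(K_p\alpha)\geq p^{-j'\rho}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mu}]
For $x\in\HH$, let $n_\tau(x)$ be the number of $\alpha\in\cR_\tau$ for which the Fermi coordinates of $x$ lie in $H_\alpha^\circ\times[0,1]$. This function is invariant under the congruence subgroup of level $m$. Let $\langle n_\tau\rangle$ be its mean value on the quotient. Unfolding gives
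\begin{equation}\label{eq:mean}
\sum_{\tau\in\cT}\langle n_\tau\rangle=\mu V_1.
\end{equation}

Fix $x_0\in\HH$, and put $\Omega_\infty=\{v\in Y(\R)\;|\;0\leq q(v,x_0)\leq\sqrt{|k|}\sinh1\}$. In orthonormal coordinates with first vector $x_0$, the form $dx$ is $\Delta^{-1/2}$ times the standard one. Writing $v=\sqrt{|k|}\,(\sinh t,\cosh t\cdot z)$ with $z\in S^{d-1}$, we find
\begin{equation}\label{eq:infty}
\nu_\infty(\Omega_\infty)=\tfrac12\vol(S^{d-1})\,|k|^{\rho/2-1}\Delta^{-1/2}\,V_1.
\end{equation}

Let $\phi$ be the characteristic function of $\Omega_\infty\times\prod_p\Omega_p$. By (S1), $G(\A)=G(\Q)G(\R)\prod_pK_p$, and the Tamagawa measure $dg$ of $G(\Q)\backslash G(\A)$ has total mass $1$. So, apart from the split case,
\begin{equation}\label{eq:adelic}
\langle n_\tau\rangle=\int_{G(\Q)\backslash G(\A)}\ \sum_{\alpha\in Y(\Q)}\phi(g^{-1}\alpha)\,dg.
\end{equation}
Below we use that a product of factors $\asymp1$, taken over the primes dividing $2km\Delta$, is $\Delta^{o(1)}$.

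\underline{Suppose that $\rho\geq4$.} By Meyer's theorem $Y(\Q)$ contains a point $\alpha$. By (S2), the groups $G(\Q)$ and $G(\A)$ are transitive on $Y(\Q)$ and $Y(\A)$. The stabilizer $G_\alpha=\Spin(\alpha^\perp)$ has Tamagawa number $1$. Unfolding \eqref{eq:adelic} gives Siegel's formula
\[
\langle n_\tau\rangle=\nu_\infty(\Omega_\infty)\prod_p\sigma_p(\tau).
\]
With \eqref{eq:mean} and \eqref{eq:infty}, this is the stated formula for $\mu$. By Lemma \ref{lem:local}, the product converges absolutely, and it is either zero or $\Delta^{o(1)}$. This proves the proposition for $\rho\geq4$.

\underline{Suppose that $\rho=3$.} It suffices to prove $\langle n_\tau\rangle=\Delta^{-1/2+o(1)}$ whenever $\cR_\tau\neq\emptyset$. The stabilizer $G_\alpha$ of $\alpha\in Y(\Q)$ is the norm one torus of $\Q(\sqrt{|k|\Delta})$, or $\mathbf G_m$ in the split case. Give $G_\alpha(\A)$ the measure defined by a rational invariant form and the convergence factors $(1-\chi(p)/p)^{-1}$. We claim that the orbit $G(\Q)\alpha$ contributes to $\langle n_\tau\rangle$ the amount
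\begin{equation}\label{eq:orbit}
c_\alpha\,\nu_\infty(\Omega_\infty)\prod_p\Bigl(1-\frac{\chi(p)}p\Bigr)\nu_p\bigl(\Omega_p\cap G(\Q_p)\alpha\bigr),\qquad c_\alpha=\Delta^{o(1)}.
\end{equation}

In the non-split case, unfolding \eqref{eq:adelic} gives this expression with $c_\alpha$ equal to the volume of $G_\alpha(\Q)\backslash G_\alpha(\A)$. The torus has Tamagawa number $2$ \cite{Ono}, so $c_\alpha=2L(1,\chi)$. The conductor of $\chi$ is $O(\Delta)$. Hence $c_\alpha=\Delta^{o(1)}$, by Siegel's lower bound and the elementary logarithmic upper bound.

In the split case, each summand of \eqref{eq:adelic} carries the truncation condition, which reads as follows. Let $y_g$ be the foot of the perpendicular from $g_\infty x_0$ to $\HH\cap\alpha^\perp$. Let $\ell_g,\ell_g'\in\alpha^\perp\cap\overline{\CX}$ be the isotropic vectors which are primitive in the lattice $N_g=N_{\Q}\cap\prod_pg_pN_p$. The condition is that $m\,q(y_g,\ell_g)$ and $m\,q(y_g,\ell_g')$ are at least $1$.

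The torus $\mathbf G_m$ acts on the two isotropic lines with weights $\pm2$. So replacing $g$ by $hg$, with $h\in\A^\times$, multiplies these two numbers by $|h|^{\mp2}$. The idele norm sends our measure on $\Q^\times\backslash\A^\times$ to $dt/t$. After unfolding, the inner integral over $\Q^\times\backslash\A^\times$ is therefore half the length of the segment $H_\alpha^\circ$ defined by $N_g$. If $\phi(g^{-1}\alpha)\neq0$, strong approximation shows that $(N_g,\alpha)$ is isometric to $(N,\alpha')$ for some $\alpha'\in\cR_\tau$. By \eqref{eq:length} we obtain \eqref{eq:orbit} with $c_\alpha\asymp\log(2\Delta)$. The claim is proved.

By Lemma \ref{lem:local}, $(1-\chi(p)/p)\,\sigma_p(\tau)=1-p^{-2}$ for $p\nmid2km\Delta$. For the lower bound, take $\alpha\in\cR_\tau$. Then $\Omega_p\cap G(\Q_p)\alpha$ contains $K_p\alpha$, so \eqref{eq:orbit} is at least $\Delta^{-1/2+o(1)}$ by Lemma \ref{lem:local} and \eqref{eq:infty}.

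For the upper bound, the $G(\Q)$-orbits in $Y(\Q)$ inject into $H^1(\Q,G_\alpha)$. By the Hasse norm theorem, this group injects into the product of its local counterparts. So distinct rational orbits lie in distinct adelic orbits, and the sum of \eqref{eq:orbit} over all of them is at most
\[
\Delta^{o(1)}\,\nu_\infty(\Omega_\infty)\prod_p\Bigl(1-\frac{\chi(p)}p\Bigr)\sigma_p(\tau)=\Delta^{-1/2+o(1)}.\qedhere
\]
\end{proof}

\begin{ex}\label{ex:k3}
The roots of the K3 lattice are all the vectors of square $-2$. So for a K3 surface $\fS(X)=2^{\rho/2-1}\prod_l\sigma_l$, where $\sigma_l$ is the $l$-adic density of the equation $q(v)=-2$ in $N$.

Suppose that $\rho=4$ and that $\Delta=p$ is an odd prime. Let $\chi_{-p}$ be the character of $\Q(\sqrt{-p})$. Counting the solutions of $q(v)/2=-1$ over $\mathbf F_l$ gives $\sigma_l=1-\chi_{-p}(l)l^{-2}$ for $l\neq2,p$, as well as $\sigma_2=2(1-\chi_{-p}(2)/4)$ and $\sigma_p=1\pm1/p$. Thus $\fS(X)=4(1\pm1/p)/L(2,\chi_{-p})$, and Theorem \ref{thm:asymp} gives, for some $\eta>0$,
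\[
\delta(X)=2-\frac{2\pi}{\sqrt p\;L(2,\chi_{-p})}\bigl(1+O(p^{-\eta})\bigr).
\]
By Corollary \ref{cor:count}, for large $p$ this is the growth exponent of the number of smooth rational curves of bounded degree on $X$.
\end{ex}

\end{document}
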